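\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\del}{\partial}

\title{Exotic Dehn twists from a cuspidal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Konno, Mallick and Taniguchi that the boundary Dehn twist is exotic on every simply-connected positive-definite filling of $\Sigma(2,3,6n+7)$.
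If the twist were smoothly trivial, gluing the filling to a resolution of the singularity would produce a bundle of closed definite 4-manifolds over $S^2$.
Seiberg--Witten theory forces two Dirac index bundles of this family to have degree zero, while the weights of the circle action at a single cusp show that their degrees differ by one.
The same computation recovers the fact, due to Kang, Park and Taniguchi, that these twists have infinite order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}

For a compact smooth 4-manifold $X$, write $\Diff(X,\del)$ and $\Homeo(X,\del)$ for the groups of diffeomorphisms and homeomorphisms that restrict to the identity on $\del X$.
An element of $\Diff(X,\del)$ is \emph{relatively exotic} if it can be joined to the identity in the second group but not in the first.
Exotic diffeomorphisms in dimension four go back to Ruberman \cite{Ru98}, and Kronheimer and Mrowka \cite{KM20} found one that is a Dehn twist along $S^3$.
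Konno, Mallick and Taniguchi \cite{KMT} then obtained examples on definite, and even contractible, 4-manifolds by twisting along Brieskorn spheres.
This paper gives a simpler proof of their main theorem.

\subsection{Dehn twists}

Fix $n\geq 0$ and put $r=6n+7$. Let
\[
Z=\{z_1^2+z_2^3+z_3^r=0\}\subset\C^3,\qquad Y=\Sigma(2,3,r)=Z\cap S^5 .
\]
The homology sphere $Y$ is oriented as the link of the singularity. The circle acts on $Z$ and $Y$ by
\[
\lambda\cdot(z_1,z_2,z_3)=(\lambda^{3r}z_1,\lambda^{2r}z_2,\lambda^6z_3).
\]
Suppose that $\del X=Y$. Choose a collar $Y\times[0,1]\subset X$ with $Y\times\{1\}=\del X$, and a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The formula
\begin{equation}\label{eq:flow}
R_\theta(y,s)=\bigl(e^{2\pi i\theta\beta(s)}\cdot y,\ s\bigr)\qquad(\theta\in\R)
\end{equation}
defines a flow on the collar, which we extend to $X$ by the identity. The \emph{boundary Dehn twist} is $t_X=R_1\in\Diff(X,\del)$.

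\subsection{Exotic Dehn twists on definite 4-manifolds}

All 4-manifolds below are connected. The form of rank zero counts as definite, so contractible 4-manifolds are included.

\begin{thm}[{Konno--Mallick--Taniguchi \cite[Theorem 1.1]{KMT}}]\label{thm:main}
For every $n\geq0$ and every compact, oriented, simply-connected, positive-definite smooth 4-manifold $X$ with $\del X=\Sigma(2,3,6n+7)$, the twist $t_X$ is relatively exotic.
\end{thm}

As in \cite{KMT}, the topological isotopy comes from Orson and Powell \cite{OP}.
The issue is the smooth statement, which we prove in the following stronger form.

\begin{thm}\label{thm:smooth}
For every $n\geq0$ and every compact, oriented, positive-definite smooth 4-manifold $X$ with $b_1(X)=0$ and $\del X=\Sigma(2,3,6n+7)$, the twist $t_X$ has infinite order in $\pi_0(\Diff(X,\del))$.
\end{thm}

Theorem~\ref{thm:smooth} is itself a case of a theorem of Kang, Park and Taniguchi \cite{KPT}, so our contribution is the proof. It compares with earlier arguments as follows.
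\begin{itemize}
\item The proof in \cite{KMT} combines a covering involution of the Milnor fiber $M(2,3,7)$, a sequence of equivariant cobordisms, and a square root of the twist. These give a family with $b^+=2$ over $\mathbb{RP}^2$, which is obstructed through $w_2$ of the bundle $H^+$. The Fr{\o}yshov invariant and Elkies' theorem are used to diagonalize the form of $X$.
\item The proof in \cite{KPT} covers all Seifert homology spheres other than $S^3$. It constructs homotopy coherent $\Z/p$-actions and uses equivariant Seiberg--Witten Floer theory.
\item Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM} obtain infinite order for other classes of fillings by computations in monopole Floer homology.
\end{itemize}
We need no Milnor fiber, involution, cobordism, bundle $H^+$ or Floer theory, and our base is simply-connected.
Instead we use three classical facts: the resolution graph of $Z$, Donaldson's diagonalization theorem, and the index theorem for families.
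From Seiberg--Witten theory we quote only the existence of the finite-dimensional monopole map for closed fibers.

\subsection{Scheme of the proof}

The circle action on $Y$ extends over a resolution $P$ of the singularity.
If $t_X^m$ is smoothly trivial, then $m$ turns of this action extend to a loop of diffeomorphisms of the closed negative-definite manifold $M=P\cup_Y(-X)$. This loop defines a bundle $M\to E\to S^2$.
The resolution contains a cuspidal rational curve $C$ of square $-1$, which we may take as the vector $e_1$ of a diagonal basis.
The two spin$^c$ structures with first Chern classes $\pm e_1+e_2+\dots+e_b$ must both have Dirac index bundles of degree zero.
The difference of these degrees can be computed on $C$, where $X$ plays no role, and it equals $m$.

Several ingredients are borrowed.
The vanishing of the degrees is due to Baraglia \cite{Ba21}, who also varied the spin$^c$ structure in \cite{Ba23} to constrain the cohomology of families of definite 4-manifolds.
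Anvari and Hambleton \cite{AH16}, in the tradition of Fintushel and Stern \cite{FS85}, glued fillings to equivariant plumbings to obstruct finite group actions.
The passage from twists to loops appears in \cite{OP} and \cite[Section 6]{KMT}, and Baraglia and Konno \cite{BK24} used the first Chern class of the Dirac index to detect other exotic diffeomorphisms.
The use of the cuspidal curve to obstruct the loop is, to our knowledge, new.

\subsection{Structure of the paper}

Section~\ref{sec:SW} proves the constraint on the Dirac index.
Section~\ref{sec:families} turns it into an obstruction to loops of diffeomorphisms that rotate a cusp.
Section~\ref{sec:proofs} locates the cusp in the resolution and proves the two theorems. Section~\ref{sec:problems} records a question.

\section{Input from Seiberg--Witten theory}\label{sec:SW}

Throughout this section, $M$ is a closed oriented smooth 4-manifold with $b_1(M)=b^+(M)=0$, and $M\to E\to S^2$ is a smooth bundle.
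We identify $M$ with one fiber and orient $E$ by the base and the fiber.
Let $T_vE$ be the vertical tangent bundle, and put $p_1=p_1(T_vE)$.
Cohomology has integer coefficients unless indicated otherwise.

\begin{lem}\label{lem:lift}
Every integral lift of $w_2(M)$ extends to an integral lift of $w_2(T_vE)$.
\end{lem}

\begin{proof}
Since $E\setminus M\cong\R^2\times M$, the exact sequence of the pair $(E,M)$ with coefficients in $A=\Z$ or $\Z/2$ reads
\[
H^0(M;A)\to H^2(E;A)\to H^2(M;A)\to H^1(M;A).
\]
The image of the first map is generated by the pull-back $h$ of a generator of $H^2(S^2)$.
As $H^1(M;\Z)=0$, the given class extends to some $c\in H^2(E)$.
The sequence with $A=\Z/2$ shows that $c$ or $c+h$ reduces to $w_2(T_vE)$.
\end{proof}

An integral lift $c$ of $w_2(T_vE)$ is the first Chern class of a spin$^c$ structure on $T_vE$.
Let $D\in K(S^2)$ be the index of the associated family of Dirac operators.
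The index theorem for families \cite{AS71} says that $\mathrm{ch}(D)$ is the integral of $e^{c/2}(1-p_1/24)$ over the fiber. Thus
\begin{equation}\label{eq:index}
\operatorname{rank}D=\frac{c^2[M]-\sigma(M)}{8},\qquad
c_1(D)[S^2]=\frac{(c^3-c\,p_1)[E]}{48}.
\end{equation}

For a vector bundle $W$, let $S^W$ be its fiberwise one-point compactification.
Finite-dimensional approximation of the Seiberg--Witten equations gives the following map; see \cite[Section 2]{Ba21} for this formulation.

\begin{thm}[Bauer--Furuta \cite{BF04}; for families, \cite{Sz10,BK22}]\label{thm:BF}
There are complex vector bundles $V,V'$ over $S^2$ with $V-V'=D$, a real vector bundle $U$ over $S^2$, and a $U(1)$-equivariant map
\[
f:S^{V\oplus U}\to S^{V'\oplus U}
\]
covering the identity of $S^2$, which preserves the section at infinity and restricts to the identity on $S^U$.
Here $U(1)$ acts by scalars on $V,V'$ and trivially on $U$.
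\end{thm}

The consequence we need is a case of Baraglia's \cite[Theorem 1.1]{Ba21}. We include his argument, which is very short in this setting.

\begin{prop}\label{prop:vanish}
If $c$ is an integral lift of $w_2(T_vE)$ with $c^2[M]=\sigma(M)$, then $(c^3-c\,p_1)[E]=0$.
\end{prop}

\begin{proof}
By \eqref{eq:index}, the bundles $V$ and $V'$ have the same rank $k$.
Orient $U$.
For degree reasons, $f$ pulls back the equivariant Thom class of $V'\oplus U$ to an integer $d$ times that of $V\oplus U$.
Restricting to $S^U$ and cancelling the Thom class of $U$, we get the relation $e(V')=d\,e(V)$ between equivariant Euler classes. In $H^*_{U(1)}(S^2)=H^*(S^2)[\xi]$, this is
\[
\xi^k+c_1(V')\,\xi^{k-1}=d\bigl(\xi^k+c_1(V)\,\xi^{k-1}\bigr).
\]
Hence $d=1$ and $c_1(D)=c_1(V)-c_1(V')=0$. Now apply \eqref{eq:index}.
\end{proof}

\section{Families over $S^2$}\label{sec:families}

Let $P$ be a compact complex surface with boundary, on which $S^1$ acts smoothly by biholomorphisms.
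A complex line has \emph{weight} $w$ if $\lambda\in S^1$ acts on it by $\lambda^w$.

\begin{defn}
A \emph{rotating cuspidal curve} is a complex curve $C\subset\operatorname{Int}P$ with an equivariant holomorphic bijection $\CP^1\to C$, where $\lambda\cdot\zeta=\lambda\zeta$ on $\CP^1=\C\cup\{\infty\}$, such that:
\begin{itemize}
\item away from $0$, the map is an immersion;
\item near $0$, it is $\zeta\mapsto(\zeta^2,\zeta^3)$ in local holomorphic coordinates $(u,v)$ on $P$ for which $\lambda\cdot(u,v)=(\lambda^2u,\lambda^3v)$.
\end{itemize}
\end{defn}

The aim of this section is the following obstruction.

\begin{thm}\label{thm:loop}
Let $M$ be a closed oriented smooth 4-manifold with $b_1(M)=b^+(M)=0$ that contains $P$ as an oriented submanifold.
Suppose that $P$ contains a rotating cuspidal curve $C$ with $C\cdot C=-1$.
If a smooth loop in $\Diff(M)$ acts on $P$ through a loop of degree $m$ in $S^1$, then $m=0$.
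\end{thm}

Assume from now on that such a loop is given, with $m\neq0$.
Use it as a clutching function to form a bundle $M\to E\to S^2$.
The loop in $S^1$ likewise turns any $S^1$-space $A$ into a bundle $A\to\widehat A\to S^2$, and $\widehat P\subset E$.
Orient $S^2$ so that a line of weight $w$ gives a line bundle of degree $mw$.

Put $F=\widehat C\subset E$. It is homeomorphic to an oriented $S^2$-bundle over $S^2$.
The canonical section of the equivariant line bundle $\cO(C)\to P$ is invariant.
It therefore induces a section of $\widehat{\cO(C)}\to\widehat P$ that vanishes exactly on $F$, and does so transversely away from the cusps.
Use this section to extend the line bundle trivially over the rest of $E$, and let $x\in H^2(E)$ be its first Chern class.
Then $x$ is Poincar\'e dual to $[F]$, and $x|_M$ is Poincar\'e dual to $[C]$.

Theorem~\ref{thm:loop} rests on one computation.

\begin{lem}\label{lem:24}
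We have $(x^2-p_1)[F]=24m$.
\end{lem}

\begin{proof}
The fixed points $0,\infty\in\CP^1$ give disjoint sections of $F\cong\widehat{\CP^1}$ with self-intersection numbers $m$ and $-m$. They form an orthogonal basis of $H_2(F;\mathbb{Q})$.
If an equivariant line bundle $L\to C$ has weights $w_0,w_\infty$ at these points, then $c_1(\widehat L)$ takes the values $mw_0,mw_\infty$ on the two sections. Hence
\begin{equation}\label{eq:square}
c_1(\widehat L)^2[F]=m\,(w_0^2-w_\infty^2).
\end{equation}

Near the cusp, the tangent line of $C$ at $\zeta\neq0$ is spanned by $(2,3\zeta)$, and it converges to the $u$-axis as $\zeta\to0$.
The tangent lines thus form an invariant continuous line subbundle $T\subset TP|_C$. Let $N$ be the quotient. The weights are
\[
\begin{array}{c|ccc}
 & \cO(C) & T & N\\ \hline
\text{at }0 & 6 & 2 & 3\\
\text{at }\infty & w & -1 & w
\end{array}
\]
for some integer $w$.
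Indeed, the weight of $\cO(C)$ at the cusp is the weighted degree $6$ of the local equation $v^2-u^3$.
At $\infty$ the curve is smooth, so the fibers of $\cO(C)$ and $N$ are both its normal line.

Since $T_vE|_F\cong\widehat T\oplus\widehat N$, we have $p_1|_F=c_1(\widehat T)^2+c_1(\widehat N)^2$. By \eqref{eq:square},
\[
(x^2-p_1)[F]=m\bigl((36-w^2)-(4-1)-(9-w^2)\bigr)=24m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
By Donaldson's theorem \cite{Do87}, which holds for any fundamental group, $H^2(M)/\mathrm{Tor}$ has a basis $e_1,\dots,e_b$ with $e_i\cdot e_j=-\delta_{ij}$.
The only vectors of square $-1$ are the $\pm e_i$, so we may assume that $x|_M=e_1$ modulo torsion.

An integral lift of $w_2(M)$ has odd coordinates in this basis.
By adding twice a class, we obtain a lift equal to $-e_1+e_2+\dots+e_b$ modulo torsion.
Extend it to $E$ by Lemma~\ref{lem:lift}, and write the extension as $y-x$.
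Then $y-x$ and $y+x$ are both integral lifts of $w_2(T_vE)$.
Their restrictions to $M$ are $\mp e_1+e_2+\dots+e_b$ modulo torsion, and so have square $-b=\sigma(M)$.
Applying Proposition~\ref{prop:vanish} to both and subtracting gives
\[
0=\bigl((y+x)^3-(y-x)^3-2x\,p_1\bigr)[E]=2\,(3y^2+x^2-p_1)[F].
\]
Now $y[C]=(e_2+\dots+e_b)\cdot e_1=0$.
Thus $y|_F$ vanishes on the fiber of the sphere bundle $F\to S^2$, so it is pulled back from the base, and $y^2[F]=0$.
Lemma~\ref{lem:24} then gives $0=48m$, a contradiction.
\end{proof}

\begin{rem}
For a cusp $(\zeta^p,\zeta^q)$ with $p<q$ coprime, the first row of the table becomes $(pq,p,q)$, and $24$ is replaced by $(p^2-1)(q^2-1)$.
This vanishes exactly when $p=1$, that is, when the curve is smooth.
It has to vanish in that case, since $\overline{\CP}{}^2$ admits circle actions rotating a smooth sphere of square $-1$.
\end{rem}

\section{Proofs of the results on Dehn twists}\label{sec:proofs}

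\subsection{Preliminary: the resolution and the topological category}

The following description of the minimal resolution of $Z$ is classical.

\begin{lem}\label{lem:res}
The manifold $Y=\Sigma(2,3,6n+7)$ bounds a simply-connected, negative-definite compact complex surface $P$ over which the circle action extends by biholomorphisms, and which contains a rotating cuspidal curve of square $-1$.
\end{lem}

\begin{proof}
By Orlik and Wagreich \cite{OW71}, the weighted $\C^*$-action on $Z$ lifts to a resolution whose exceptional set is the star-shaped configuration of invariant curves determined by the Seifert invariants of $Y$.
The central curve is fixed pointwise, with normal weight $1$.
The preimage of $Z\cap D^6$ is the corresponding negative-definite plumbing, with boundary $Y$.
In our case the curves are spheres, and the Seifert invariants are read off from
\[
-1+\frac12+\frac13+\frac{n+1}{6n+7}=-\frac1{6(6n+7)},\qquad
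\frac{6n+7}{n+1}=[7,\underbrace{2,\dots,2}_{n}],
\]
where the bracket is a negative continued fraction.
So the central sphere $S_1$ meets three disjoint spheres $S_2,S_3,S_7$ transversely, once each, where $S_j\cdot S_j=-j$. A chain of $n$ spheres of square $-2$ is attached to $S_7$.

We blow down three times, keeping the names of the surviving curves.
\begin{enumerate}
\item Contract $S_1$. The curves $S_2,S_3,S_7$ now pass through one point with distinct tangents, and have squares $-1,-2,-6$.
\item Contract $S_2$. The curves $S_3,S_7$ are now simply tangent, and have squares $-1,-5$.
\item Contract $S_3$. The image $C$ of $S_7$ has one singular point, an ordinary cusp, and its square is $-5+2^2=-1$.
\end{enumerate}
The resulting surface $P$ is still simply-connected and negative-definite. The action descends to it because the contracted curves are invariant.

The map $S_7\to C$ is an equivariant holomorphic bijection, and an immersion away from the point $S_1\cap S_7$.
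The tangent line of $S_7$ at that point has weight $1$. So $S_7$ has an affine coordinate $\zeta$ centered there with $\lambda\cdot\zeta=\lambda\zeta$.
By averaging, choose holomorphic coordinates $(u,v)$ at the cusp in which the circle acts linearly and diagonally.
Equivariance forces $u(\zeta)$ and $v(\zeta)$ to be monomials whose degrees are the weights of the two axes.
Since they parametrize an ordinary cusp injectively, both are non-zero and their degrees are $2$ and $3$.
After reordering and rescaling $u$ and $v$, the parametrization is $(\zeta^2,\zeta^3)$.
\end{proof}

In the topological category we use the following result.

\begin{thm}[Orson--Powell \cite{OP}]\label{thm:OP}
Let $X$ be a compact, oriented, simply-connected topological 4-manifold bounded by an integral homology 3-sphere.
Every element of $\Homeo(X,\del)$ that induces the identity on $H_2(X;\Z)$ can be joined to the identity in $\Homeo(X,\del)$.
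\end{thm}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:smooth}}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take $P$ from Lemma~\ref{lem:res}, and form $M=P\cup_Y(-X)$ using an equivariant collar of $\del P$ and the chosen collar of $\del X$.
Since $Y$ is a homology sphere, $b_1(M)=0$ and the intersection form of $M$ is the sum of those of $P$ and $-X$. Hence $b^+(M)=0$.
The flow \eqref{eq:flow} extends smoothly to $M$ if we let $R_\theta$ act on $P$ by $e^{2\pi i\theta}$.
For an integer $m>0$, the path $(R_\theta)_{0\leq\theta\leq m}$ runs from $\mathrm{id}_M$ to $\mathrm{id}_P\cup t_X^m$.

Suppose that $t_X^m$ is isotopic to the identity in $\Diff(X,\del)$.
Because the space of collars is contractible \cite{Ce61}, the isotopy can be taken to be smooth and equal to the identity near $\del X$.
Extend it by the identity over $P$ and append it to the path above, making both paths stationary near their ends.
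The result is a smooth loop in $\Diff(M)$ that acts on $P$ through a loop of degree $m$ in $S^1$.
This contradicts Theorem~\ref{thm:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flow \eqref{eq:flow} is a homotopy from $\mathrm{id}_X$ to $t_X$, so $t_X$ acts trivially on $H_2(X;\Z)$.
By Theorem~\ref{thm:OP}, it is isotopic to the identity in $\Homeo(X,\del)$.
By Theorem~\ref{thm:smooth}, it is not isotopic to the identity in $\Diff(X,\del)$.
\end{proof}

\section{Problems}\label{sec:problems}

Our computation uses a cuspidal curve of square $-1$, which the resolution of a general Seifert homology sphere need not contain.

\begin{ques}
Can the theorem of \cite{KPT} for all Seifert homology spheres other than $S^3$ be deduced from Proposition~\ref{prop:vanish}, by comparing two suitable spin$^c$ structures on the resolution?
\end{ques}

\end{document}
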